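# The Superintegrable Barriers of the Kepler Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which repulsive barriers, homogeneous of degree −2, can be added to the Kepler potential in $N\ge3$ degrees of freedom so that all bound orbits remain closed. For barriers on the principal planes, under explicit regularity conditions, the list is complete. It consists of the Hamiltonian of Verrier and Evans together with deformations containing up to $\lfloor N/2\rfloor$ arbitrary functions, and every member has $2N-1$ independent integrals. We also prove that the Calogero–Coulomb Hamiltonian of every finite reflection group is rigid: no perturbation of the barrier that is integrable over the unit sphere keeps the orbits closed. Neither result assumes separability, analyticity, smallness, or anything about the form of the integrals.

## I. Introduction

By Bertrand's theorem [1], the Kepler and oscillator potentials are the only central ones in which every bound orbit closes. Without central symmetry there are more. Consider

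$$
H=\tfrac12|\mathbf p|^2-\frac kr+W(\mathbf r),\qquad k>0, \tag{1}
$$

with $W$ homogeneous of degree $-2$. Verrier and Evans [2] showed that $W=k_1/x^2+k_2/y^2+k_3/z^2$ gives closed orbits and five independent integrals, one of them quartic. Their system was extended to $N$ dimensions and to curved spaces by Ballesteros and Herranz [3], and to rational multiples of the angles by Kalnins, Kress and Miller [4].

It also belongs to the Calogero–Coulomb family. Let $G$ be a non-trivial finite reflection group in $\mathbb R^N$, with unit positive roots $\alpha$ and chamber $\mathcal C$, and put

$$
W_0=\sum_\alpha \frac{k_\alpha}{(\alpha\cdot\mathbf r)^2}, \tag{2}
$$

where the $k_\alpha>0$ are $G$-invariant. Hakobyan, Lechtenfeld and Nersessian [5] showed that (1) is then maximally superintegrable; the quantum integrals are given in [6]. The authors of [5] suggested that there are no other superintegrable modifications of the Kepler problem.

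In the plane, (1) separates in polar coordinates and the converse problem is understood. Onofri and Pauri [7] found that the angular potential is fixed only up to an arbitrary function (see also [8]), so the suggestion needs some qualification. For $N\ge3$, however, (1) need not separate. The classical lists [9] assume quadratic integrals, and recent work on Kepler deformations with closed orbits [10] assumes rotational symmetry. We know of no converse to [2] or [5] that starts from closed orbits alone.

In this paper, we prove two. Let $Z$ consist of the origin and all intersections of two mirrors of $G$, and let $d$ be the distance to $Z$. We call $W=W_0+U$ a *barrier* on $\mathcal C$ if

- $U$ is homogeneous of degree $-2$ and $C^\infty$ on $\overline{\mathcal C}\setminus Z$, and
- $W\ge cW_0$ for some $c>0$.

The barrier is *closed* if every negative-energy orbit of (1) is periodic.

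**Theorem 1.** *Let $N\ge3$, let $G$ be any non-trivial finite reflection group, and let $U$ be integrable over the part of the unit sphere in $\mathcal C$. The barrier $W_0+U$ is closed if and only if $U=0$.*

The integrability condition holds if $U=O(d^{-\gamma})$ on the sphere with $\gamma<2$. At $\gamma=2$ new Hamiltonians appear. They are built from the Pöschl–Teller well

$$
u_0(\phi)=\frac{k_i}{\cos^2\phi}+\frac{k_j}{\sin^2\phi},\qquad 0<\phi<\frac\pi2 .
$$

We call $u$ a *shear* of $u_0$ if $u-u_0$ is smooth on $[0,\pi/2]$, $u$ has a single critical point, and the intervals $\{u\le h\}$ and $\{u_0\le h\}$ have equal length for every $h$.

**Theorem 2.** *Let $N\ge3$, let $W_0=\sum_i k_i/x_i^2$ on the positive orthant, and let $|U|\le C/d^2$. The barrier $W=W_0+U$ is closed if and only if the coordinates can be divided into single ones and disjoint pairs so that*

$$
W=\sum_{\text{singles}}\frac{k_l}{x_l^2}+\sum_{\text{pairs}}\frac{u_{ij}(\phi_{ij})}{x_i^2+x_j^2},\qquad \tan\phi_{ij}=\frac{x_j}{x_i}, \tag{3}
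$$

*where each $u_{ij}$ is a shear of the well with constants $k_i,k_j$.*

In three degrees of freedom, up to a permutation of the axes, the complete list is therefore

$$
H=\tfrac12|\mathbf p|^2-\frac kr+\frac{u(\phi)}{x^2+y^2}+\frac{k_3}{z^2}, \tag{4}
$$

and $u=u_0$ is the Hamiltonian of [2]. That (3) is closed follows quickly from the planar theory [7, 8]. The main new content of both theorems is that nothing else is possible.

Section II gives a criterion for closure and applies it to (3). Section III proves Theorem 1, and Section IV completes the proof of Theorem 2. The integrals and action-angle variables are given in Section V. Throughout, $\ell_i=\sqrt{2k_i}$.

## II. Conditions for Superintegrability

### A. A Criterion for Closure

It is convenient to replace the Kepler term by an oscillator. Put

$$
K_\epsilon=\tfrac12|\mathbf p|^2+\tfrac12r^2+\epsilon W,\qquad K=K_1 .
$$

We say that $W$ *has period $T$* if the time-$T$ map of $K$ is the identity.

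**Lemma 1.** *For $N\ge2$, a barrier is closed if and only if it has period $T=2\pi m$ for some positive integer $m$.*

*Proof.* The positive function $\Lambda$ defined by $\Lambda^2=|\mathbf r\wedge\mathbf p|^2+2r^2W$ is conserved by $H$ and by $K$. It is a proper function on the phase space of the angular variables, so it generates a complete flow $\Psi_\psi$ there. Under either Hamiltonian the angular variables follow this flow, with $d\psi=\Lambda\,dt/r^2$.

For $H$, we have $1/r=k/\Lambda^2+A\cos(\psi-\psi_0)$. Any angular initial condition can be combined with a bound radial motion having $A\neq0$. So $W$ is closed exactly when every point is periodic under $\Psi_{2\pi}$. A pointwise periodic homeomorphism of a connected manifold has finite order [11]. Hence $W$ is closed exactly when $\Psi_{2\pi m}$ is the identity for some $m$.

For $K$, the radial motion has period $\pi$, during which $\psi$ advances by $\pi$. So $W$ has period $2\pi m$ exactly when $\Psi_{2\pi m}$ is the identity. ∎

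The dilation $\mathbf r\to\epsilon^{1/4}\mathbf r$ takes orbits of $K$ to orbits of $K_\epsilon$. Thus, if $W$ has period $T$, so do the orbits of $K_\epsilon$ for all $\epsilon>0$. This supplies a small parameter even when $U$ is large.

**Lemma 2.** *If $W$ has period $T$, there is a constant $\mathcal E_W$ such that the time averages over every orbit of $K$ satisfy*

$$
\langle W\rangle=\tfrac12\mathcal E_W,\qquad \langle|\mathbf p|^2\rangle=K-\mathcal E_W . \tag{5}
$$

*On orbits of $K_\epsilon$, we have $\epsilon\langle W\rangle=\tfrac12\sqrt\epsilon\,\mathcal E_W$.*

*Proof.* The orbits form a connected smooth family of $T$-periodic loops, and the action is stationary at each. So $\langle\tfrac12|\mathbf p|^2-\tfrac12r^2-W\rangle$ is the same for all of them. The virial theorem gives $\langle|\mathbf p|^2-r^2+2W\rangle=0$, and (5) follows. The last statement follows by dilation. ∎

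### B. The Sheared Wells

The next lemma is the case of the planar theory [7, 8] that we need.

**Lemma 3.** *Let $u>0$, with $u-u_0$ smooth on $[0,\pi/2]$. The planar barrier $u(\phi)/\rho^2$ is closed if and only if $u$ is a shear of $u_0$. It then has period $\pi$.*

*Proof.* The angular flow is generated by $M=(p_\phi^2+2u)^{1/2}$. Let $\mathcal A(M)=\oint p_\phi\,d\phi$. For $u_0$, this is the standard integral

$$
\mathcal A_0(M)=\pi(M-\ell_i-\ell_j). \tag{6}
$$

Suppose the barrier has period $T$. The linearized flow at a critical point of $u$ is periodic, which forces $u''>0$. So there is only one critical point. The least period $d\mathcal A/dM$ is continuous and divides $T$, so it is constant. Since $u-u_0$ is bounded, $\mathcal A-\mathcal A_0\to0$ as $M\to\infty$. Hence $\mathcal A=\mathcal A_0$.

Now $\mathcal A=2\int(M^2-2h)_+^{1/2}\,dw(h)$, where $w(h)$ is the length of $\{u\le h\}$. By Abel inversion [12], $\mathcal A=\mathcal A_0$ holds exactly when $w$ is the same for $u$ and $u_0$. This proves necessity. Conversely, a shear has $d\mathcal A/dM=\pi$, and so has period $\pi$. ∎

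Shears are plentiful. For any smooth $\sigma$ that is small in $C^1$, the map

$$
\chi(\phi)=\phi+u_0^{-3/2}\,\sigma\bigl(u_0^{-1/2}\bigr)
$$

is a diffeomorphism of $[0,\pi/2]$. It moves the two ends of each interval $\{u_0\le h\}$ equally, and it agrees with the identity to second order at $0$ and $\pi/2$. So $u=u_0\circ\chi^{-1}$ is a shear. A non-zero $\sigma$ of compact support gives a Hamiltonian (4) that is not analytic.

For the barrier (3), $K$ is a sum of independent one- and two-dimensional Hamiltonians, each of period $\pi$. By Lemma 1, the barrier is closed. This proves the "if" part of Theorem 2.

## III. Rigidity of the Calogero Barriers

### A. Averages over Great Circles

Extend $U$ to a $G$-invariant function, which is locally Lipschitz off $Z$. The following condition is the analogue of Funk's obstruction for surfaces with closed geodesics [13].

**Lemma 4.** *The barrier $W_0$ is closed. If $W_0+U$ is closed, then $U$ has zero integral over every great circle that misses $Z$ and lies in no mirror.*

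*Proof.* We use matrices whose rows and columns are labelled by $w\in G$. Let $\mathsf D_\xi(\mathbf a)$ be diagonal with entries $\mathbf a\cdot w\xi$. Let $\mathsf S_\alpha$ be the permutation $w\mapsto s_\alpha w$, where $s_\alpha$ is the reflection along $\alpha$. With $b_\alpha=\sqrt{2\epsilon k_\alpha}/(\alpha\cdot\mathbf r)$, put

$$
\mathsf P_\xi=\mathsf D_\xi(\mathbf p)+i\sum_\alpha b_\alpha\mathsf D_\xi(\alpha)\mathsf S_\alpha,\qquad
\mathsf M=-\frac i2\sum_\alpha\frac{b_\alpha}{\alpha\cdot\mathbf r}\,\mathsf S_\alpha .
$$

This is the universal Lax pair of Bordner, Corrigan and Sasaki [14], in the rational case without spectral parameter. For every $\xi\in\mathbb R^N$, it satisfies $\dot{\mathsf P}_\xi=[\mathsf P_\xi,\mathsf M]$ along the flow of $\tfrac12|\mathbf p|^2+\epsilon W_0$. Direct calculation gives $\mathsf D_\xi(\mathbf p)=\mathsf P_\xi+[\mathsf D_\xi(\mathbf r),\mathsf M]$. Along the flow of $K_\epsilon$, the matrices $\mathsf A^\pm_\xi=\mathsf P_\xi\pm i\mathsf D_\xi(\mathbf r)$ therefore obey

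$$
\dot{\mathsf A}^\pm_\xi=[\mathsf A^\pm_\xi,\mathsf M]\pm i\mathsf A^\pm_\xi-\epsilon\,\mathsf D_\xi(\nabla U).
$$

Let $F$ be the trace of a product of such matrices, with arbitrary vectors $\xi$. If $n$ is the number of plus factors less the number of minus factors, then

$$
\dot F=inF-\epsilon\,\partial_{\mathbf p}F\cdot\nabla U. \tag{7}
$$

Each $F$ is a polynomial in $\mathbf r$, $\mathbf p$ and the $b_\alpha$. The values $F_0$ at $b_\alpha=0$ span the $G$-invariant polynomials on phase space. Moreover, every invariant polynomial $I(\mathbf r)$ is exactly a combination of the $F$, because $2i\mathsf D_\xi(\mathbf r)=\mathsf A_\xi^+-\mathsf A_\xi^-$. Such invariants separate the points of $\overline{\mathcal C}$. With $U=0$, equation (7) thus shows that $W_0$ has period $2\pi$.

Now let $W_0+U$ have period $T=2\pi m$. Take an ellipse

$$
\mathbf q(t)=\mathbf q_0\cos t+\mathbf p_0\sin t,\qquad \mathbf q_0\in\mathcal C, \tag{8}
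$$

that misses $Z$. Let $\mathbf r_\epsilon(t)$ be the orbit of $K_\epsilon$ with the same initial data. Conservation of energy bounds $\mathbf r$, $\mathbf p$ and the $b_\alpha$ uniformly as $\epsilon\to0$.

As long as the orbit keeps a fixed distance from $Z$, equation (7) gives $I(\mathbf r_\epsilon(t))=I(\mathbf q(t))+O(\sqrt\epsilon)$ for each invariant $I$. By continuation in $t$, the orbit converges uniformly on $[0,T]$ to the ellipse folded into $\overline{\mathcal C}$. Away from the finitely many mirror crossings, the accelerations are bounded, so the velocities converge too and $b_\alpha\to0$.

Integrate (7) over a period with $n=0$, divide by $\epsilon$, and apply dominated convergence. The result is

$$
0=\int_0^T\partial_{\mathbf p}F_0\cdot\nabla U\,dt=\{\bar U,F_0\},\qquad
\bar U(\mathbf q_0,\mathbf p_0)=\int_0^TU(\mathbf q(t))\,dt .
$$

The $F_0$ with $n=0$ span the $G$-invariant polynomial integrals of the isotropic oscillator. They include $2N-1$ independent ones, so $\bar U$ is locally a function of the oscillator energy alone. But if $\gamma$ is the great circle in the plane of the ellipse, then

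$$
\bar U=\frac{m}{|\mathbf q_0\wedge\mathbf p_0|}\int_\gamma U . \tag{9}
$$

The denominator can be varied with the plane and the energy fixed. Hence $\int_\gamma U=0$. Every great circle in the statement is a $G$-image of such a $\gamma$. ∎

### B. Proof of Theorem 1

Lemma 4 gives the "if" part. Conversely, let $W=W_0+U$ be closed, with $U$ integrable. Almost every great circle misses $Z$. The great-circle transform is injective on even integrable functions [15], so Lemma 4 gives

$$
U(-\mathbf r)=-U(\mathbf r). \tag{10}
$$

This finishes the proof if $-1\in G$. In general, averages over great circles cannot detect an odd perturbation, and we need an exact identity instead.

Let $\mathcal Z(\beta)=\int e^{-\beta K}\,d^Nr\,d^Np$. By Liouville's theorem and (5), the functions $|\mathbf p|^2$ and $K-\mathcal E_W$ have the same mean with respect to $e^{-\beta K}$. The first mean is $N/\beta$, so $-\mathcal Z'/\mathcal Z=\mathcal E_W+N/\beta$. Integrating out the momenta and rescaling $\mathbf r$, we obtain

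$$
Q_W(\beta):=\int_{\mathcal C}e^{-r^2/2-\beta^2W}d^Nr=e^{-\beta\mathcal E_W}\int_{\mathcal C}e^{-r^2/2}d^Nr . \tag{11}
$$

This is an instance of the Duistermaat–Heckman formula [16]. It holds for both $W$ and $W_0$. Since both are positive and $N\ge3$,

$$
|Q_W-Q_{W_0}|\le\beta^2\int_{\mathcal C}|U|e^{-r^2/2}d^Nr=O(\beta^2).
$$

Comparing terms of order $\beta$ in (11) gives $\mathcal E_W=\mathcal E_{W_0}$, and hence $Q_W=Q_{W_0}$ for all $\beta$. Sum this equality over the chambers and use (10):

$$
\int_{\mathbb R^N}e^{-r^2/2-\beta^2W_0}\bigl(\cosh\beta^2U-1\bigr)\,d^Nr=0 .
$$

The integrand is non-negative, so $U=0$. ∎

## IV. Barriers on the Principal Planes

We now prove the "only if" part of Theorem 2. Let $W$ have period $T=2\pi m$, and extend $U$ evenly in every coordinate.

### A. Two Analytic Lemmas

For $h$ defined on $\mathbb R^3$, let $\mathcal Rh(\boldsymbol\omega)$ be its integral over the unit circle orthogonal to the unit vector $\boldsymbol\omega$.

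**Lemma 5.** *Let $\mathbf n_a$ be finitely many unit vectors in $\mathbb R^3$. Let the functions $h_j$ be even and homogeneous of degree $-2$, with $|h_j|\le C\sum_a|\mathbf n_a\times\mathbf r|^{-2}$. Let the $P_j$ be homogeneous polynomials of a common degree $n$, each divisible by $\prod_a\mathbf n_a\cdot\boldsymbol\omega$. If $\sum_jP_j\,\mathcal Rh_j=0$ almost everywhere, then $\sum_jP_j(\partial)h_j=0$ as a distribution off the lines $\mathbb R\mathbf n_a$.*

*Proof.* Take a test function $\varphi$ supported off these lines. For a unit vector $\boldsymbol\theta$, the Fourier slice theorem gives

$$
\int_{\mathbb R}[P_j(-\partial)\varphi](s\boldsymbol\theta)\,ds=\mathcal R[P_j\tilde\varphi](\boldsymbol\theta),\qquad
\tilde\varphi(\boldsymbol\omega)=\frac{(-i)^n}{4\pi^2}\int_0^\infty s^{n+1}\hat\varphi(s\boldsymbol\omega)\,ds .
$$

The function $\tilde\varphi$ is bounded. So is $P_j\mathcal R|h_j|$, because $\mathcal R|h_j|\le2\pi C\sum_a|\mathbf n_a\cdot\boldsymbol\omega|^{-1}$. Fubini's theorem therefore applies, and

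$$
2\int h_j\,P_j(-\partial)\varphi\,d^3r=\int_{S^2}h_j\,\mathcal R[P_j\tilde\varphi]=\int_{S^2}\tilde\varphi\,P_j\,\mathcal Rh_j .
$$

Now sum over $j$. ∎

**Lemma 6.** *Let $\Phi$ be smooth on the open octant and bounded on each set $x,y,z\ge\delta>0$. If $\partial_x^a\partial_y^b\partial_z^c\Phi=0$ for some $a,b,c\ge1$, then $\partial_x\partial_y\partial_z\Phi=0$.*

*Proof.* Take $b$ forward differences in $y$ and $c$ in $z$. The result is a polynomial in $x$ that is bounded as $x\to\infty$, so it is independent of $x$. Hence $\partial_x\partial_y^b\partial_z^c\Phi=0$. Repeat the argument for $y$ and $z$. ∎

### B. Reduction to Planar Terms

Let $\Pi$ be spanned by $\mathbf e_1$ and two vectors $\mathbf a,\mathbf b$ orthogonal to it, with $a_lb_{l'}\ne a_{l'}b_l$ for $2\le l<l'$. Then $\Pi\cap Z$ consists of the lines along $\mathbf e_1$ and along $\mathbf n_l=b_l\mathbf a-a_l\mathbf b$, for $l\ge2$. Lemmas 4 and 5, applied to $U$ on $\Pi$, give

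$$
\partial_1\prod_{l\ge2}(\mathbf n_l\cdot\nabla)\,U=0
$$

at all points of $\Pi$ in the open orthant.

Choose $\mathbf a=(0,0,a_3,\dots,a_N)$ with $a_l>0$, and let $\mathbf b\to\mathbf e_2$ through generic values. Then $\mathbf n_2\to\mathbf a$, while $\mathbf n_l\to-a_l\mathbf e_2$ for $l\ge3$. In the limit,

$$
\partial_1\partial_2^{N-2}\partial_s\,U(x_1,x_2,sa_3,\dots,sa_N)=0 .
$$

By Lemma 6, the same holds with a single factor $\partial_2$. So $\partial_1\partial_2U$ is unchanged by dilations of $(x_3,\dots,x_N)$, and is therefore homogeneous of degree $-4$ in $(x_1,x_2)$. The same is true for every pair of coordinates.

It follows that $\partial_1\partial_2\partial_3U$ has degree $-4$ in each of the pairs $(x_1,x_2)$, $(x_1,x_3)$ and $(x_2,x_3)$. It thus has degree $-2$ in $x_1$. But it stays bounded as $x_1\to0$, so it vanishes. Hence each $\partial_i\partial_jU$ with $i\ne j$ depends on $x_i,x_j$ only. Put

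$$
f_{ij}(x_i,x_j)=\int_0^\infty\!\!\int_0^\infty(\partial_i\partial_jU)(x_i+s,x_j+s')\,ds\,ds' .
$$

This has degree $-2$ and is smooth on the closed quadrant minus the origin. The remainder $U-\sum f_{ij}$ has no mixed second derivatives, so by homogeneity it equals $\sum c_i/x_i^2$. Smoothness at the walls forces $c_i=0$. We conclude that

$$
W=\sum_i\frac{k_i}{x_i^2}+\sum_{i<j}f_{ij}(x_i,x_j). \tag{12}
$$

To isolate the terms, we use the lift to $2N$ dimensions from [2]. Along an orbit of $K_\epsilon$, define $X_j=x_je^{i\theta_j}$, where $\dot\theta_j=\sqrt\epsilon\,\ell_j/x_j^2$ and $\theta_j(0)=0$. Then

$$
\ddot X_j+X_j=-\epsilon\,e^{i\theta_j}\partial_jU. \tag{13}
$$

**Lemma 7.** *Deleting from (12) all terms that contain a given coordinate leaves a barrier of period $T$ in the other coordinates.*

*Proof.* Let the coordinate be $x_N$. The lower bound required of a barrier follows by letting $x_N\to\infty$.

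Fix an orbit of the reduced oscillator on $[0,T]$. Start the full system with the same data and with $x_N=\lambda$, $p_N=0$. While the other coordinates stay near the reduced orbit, $|\nabla f_{jN}|\le C(1+x_N)^{-3}$. Equation (13) then gives $x_N=\lambda|\cos t|+O(1)$. The force that $x_N$ exerts on the other coordinates therefore tends to zero in $L^1(0,T)$ as $\lambda\to\infty$. By Gronwall's inequality, their motion converges to the reduced orbit, which consequently has period $T$. ∎

Deleting all but two coordinates and using Lemma 3, we see that

$$
\frac{k_i}{x_i^2}+\frac{k_j}{x_j^2}+f_{ij}=\frac{u_{ij}(\phi_{ij})}{x_i^2+x_j^2},
$$

where $u_{ij}$ is a shear. It remains to show that two non-zero $f_{ij}$ cannot share an index. By Lemma 7, we may take $N=3$.

### C. The Interaction of Planar Terms

Write $U=f_1(y,z)+f_2(z,x)+f_3(x,y)$, with $f_i=v_i(\phi_i)/\rho_i^2$. Here $(\rho_i,\phi_i)$ are polar coordinates about the $i$th axis, oriented cyclically. Each $W_0+f_i$ is of the form (3). So $W_0+f$ has period $T$ for each of the four choices $f=U,f_1,f_2,f_3$.

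Fix an ellipse (8) such that $\mathbf L=\mathbf q_0\times\mathbf p_0$ has no zero component. Regard $f$ as the function $f(|X_1|,|X_2|,|X_3|)$ on $\mathbb C^3=\mathbb R^6$, so that (13) reads $\ddot X+X=-\epsilon\nabla f(X)$. The unforced solution with the same initial data is

$$
Y_j=q_j(t)+i\sqrt\epsilon\,\ell_j\frac{\sin t}{q_j(0)} .
$$

Near the ellipse $\nabla f$ is bounded, so $X-Y=O(\epsilon)$ on $[0,T]$. Also $|Y_j|\ge c(|q_j|+\sqrt\epsilon)$. The second derivatives of $f$ are $O(\sum_j|X_j|^{-1})$, and their time integrals are therefore $O(\log\epsilon^{-1})$. It follows that

$$
X=Y+\epsilon\,\Xi_f+O(\epsilon^2\log\epsilon^{-1}),\qquad
\Xi_f(t)=-\int_0^t\sin(t-s)\,\nabla f(Y(s))\,ds . \tag{14}
$$

Put $\delta_j=\theta_j(T)-T$. Since $Y_j$ winds $m$ times round the origin,

$$
\delta_j=\epsilon\,\frac{\operatorname{Im}\Xi_{f,j}(T)}{q_j(0)}+O(\epsilon^2\log\epsilon^{-1}). \tag{15}
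$$

Now $\epsilon k_j/x_j^2=\tfrac12\sqrt\epsilon\,\ell_j\dot\theta_j$, so the last part of Lemma 2 becomes

$$
\tfrac12\sqrt\epsilon\sum_j\ell_j\delta_j+\epsilon\int_0^Tf(X)\,dt=\tfrac12T\sqrt\epsilon\,\Bigl(\mathcal E_{W_0+f}-\sum_j\ell_j\Bigr).
$$

The left side is $O(\epsilon)$, so both sides vanish identically. Substituting (14) and (15) and dividing by $\epsilon^2$ gives

$$
\mathcal L_\epsilon(f)+\int_0^T\nabla f(Y)\cdot\Xi_f\,dt=o(1),
$$

where $\mathcal L_\epsilon$ is linear in $f$. Subtract the equations for $f_1,f_2,f_3$ from that for $U$. The linear terms cancel, and dominated convergence as $\epsilon\to0$ leaves

$$
\sum_{i\ne j}B_{ij}=0,\qquad B_{ij}=\int_0^T\nabla f_j(\mathbf q)\cdot\boldsymbol\eta_i\,dt,\qquad
\ddot{\boldsymbol\eta}_i+\boldsymbol\eta_i=-\nabla f_i(\mathbf q). \tag{16}
$$

Any solution $\boldsymbol\eta_i$ may be used here. Indeed, Lemma 4 applied to $W_0+f_j$ shows that $\int f_j\,dt$ vanishes on all nearby ellipses. So $\nabla f_j(\mathbf q)$ is orthogonal to every solution of the unforced equation.

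The same lemma gives $\int_0^{\pi/2}v_i\,d\phi=0$. Thus $\Gamma_i=\int_0^{\phi_i}v_i\,d\phi$ is single-valued, and odd in each of its two Cartesian arguments. Using $\dot\phi_i=L_i/\rho_i^2$, one checks by differentiation that a periodic solution is

$$
\boldsymbol\eta_i=-L_i^{-2}\,\Gamma_i\;\mathbf e_i\times\mathbf q .
$$

Integration by parts then shows that $B_{ij}=B_{ji}$. We also have

$$
B_{12}=L_1^{-2}\int_0^Th_3\,dt,\qquad h_3=-y\,\Gamma_1\,\partial_zf_2 .
$$

The function $h_3$ has degree $-2$ and is even in each coordinate. Since $|y\Gamma_1|\le C|z|$, it is bounded by $C/(x^2+z^2)$.

Define

$$
g_1=\frac{\Gamma_1}{yz},\qquad g_2=\frac{\Gamma_2}{zx},\qquad g_3=\frac{\Gamma_3}{xy}.
$$

Each $g_i$ has degree $-2$ and is smooth on its closed quadrant minus the origin. Writing $\Gamma_2$ as a function of $x/z$, one finds $z^2\partial_zf_2=-\partial_x^2(x\Gamma_2)$. Hence, in the open octant,

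$$
h_3=\partial_x^2\bigl(x^2y^2g_1g_2\bigr). \tag{17}
$$

Define $h_1$ and $h_2$ by cyclic permutation. By the formula (9), equation (16) says that

$$
\omega_1^{-2}\,\mathcal Rh_3+\omega_2^{-2}\,\mathcal Rh_1+\omega_3^{-2}\,\mathcal Rh_2=0 .
$$

By reflection symmetry, this holds whenever $\omega_1\omega_2\omega_3\neq0$. Multiply by $(\omega_1\omega_2\omega_3)^3$, and apply Lemma 5 and (17). In the open octant, we obtain

$$
(\partial_x\partial_y\partial_z)^3\Phi=0,\qquad \Phi=x^2y^2g_1g_2+y^2z^2g_2g_3+z^2x^2g_3g_1 .
$$

The function $\Phi$ is bounded, so $\partial_x\partial_y\partial_z\Phi=0$ by Lemma 6.

Furthermore, $\Phi$ is smooth up to the open walls and constant on each. For example, it equals $g_1(1,0)g_2(0,1)$ on $z=0$. So $\partial_x\partial_y\Phi$ is independent of $z$ and zero at $z=0$, and it therefore vanishes. Likewise $\partial_x\partial_z\Phi=0$. Then $\partial_x\Phi$ depends on $x$ alone and is zero at $z=0$, so it vanishes too. The same applies to the other derivatives, and we arrive at

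$$
x^2y^2g_1g_2+y^2z^2g_2g_3+z^2x^2g_3g_1=\kappa, \tag{18}
$$

with $\kappa$ constant.

As a check, $g_1=1/(y^2-z^2)$ and its cyclic permutations solve (18) with $\kappa=-1$. They correspond to the Calogero potential of type $B_3$, which has poles inside the octant. We now show that no solution smooth on the closed quadrants has two non-zero members.

### D. Solution of the Functional Equation

Suppose first that $\kappa\ne0$. Letting $x\to\infty$ in (18) gives

$$
g_1(y,z)\,\bigl[g_2(0,1)\,y^2+g_3(1,0)\,z^2\bigr]=\kappa .
$$

Together with its permutations, this shows that

$$
1/g_1=a_1y^2+b_1z^2,\qquad 1/g_2=a_2z^2+b_2x^2,\qquad 1/g_3=a_3x^2+b_3y^2 .
$$

Each $g_i$ is finite on its closed quadrant minus the origin, so $a_ib_i>0$. Divide (18) by $g_1g_2g_3$ and compare the coefficients of $x^2y^2z^2$:

$$
0=\kappa\,(a_1a_2a_3+b_1b_2b_3).
$$

The two products are non-zero and have the same sign. This is a contradiction, so $\kappa=0$.

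Suppose next that neither $g_1$ nor $g_2$ vanishes identically. Choose maximal open intervals of $y/z$ and of $z/x$ on which they are respectively non-zero. In the corresponding region of the octant, (18) forces $g_3\neq0$, and so

$$
\frac{y^2z^2}{g_1}+\frac{z^2x^2}{g_2}+\frac{x^2y^2}{g_3}=0 .
$$

Applying $\partial_y\partial_z$ and $\partial_z\partial_x$, and using homogeneity, gives

$$
g_1=\frac{y^2z^2}{c_1y^6+c_2z^6},\qquad g_2=\frac{z^2x^2}{c_3z^6+c_4x^6}.
$$

Neither expression can tend to zero inside its quadrant. By maximality, both intervals are therefore $(0,\infty)$. Since $g_3$ is independent of $z$, we must have

$$
c_2+c_3=0,\qquad g_3=-\frac{x^2y^2}{c_4x^6+c_1y^6}.
$$

Boundedness of the three $g_i$ on the unit quarter-circle requires $c_1c_2>0$, $c_3c_4>0$ and $c_4c_1>0$. All four constants then have the same sign, which contradicts $c_2+c_3=0$.

By symmetry, at most one $g_i$, and hence at most one $f_i$, is non-zero. The pairs that occur in (12) are thus disjoint, and Theorem 2 is proved. ∎

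## V. The Integrals of Motion and Action-Angle Variables

The Hamiltonian (4) separates in spherical polars. Its quadratic integrals are the energy $E$ and

$$
M^2=p_\phi^2+2u(\phi),\qquad
\Lambda^2=p_\theta^2+\frac{M^2}{\sin^2\theta}+\frac{2k_3}{\cos^2\theta}.
$$

The quartic integral of [2] survives every shear, in the form

$$
I_4=\Bigl[z\Bigl(2E+\frac kr\Bigr)-p_z\,\mathbf r\cdot\mathbf p\Bigr]^2+\frac{2k_3}{z^2}(\mathbf r\cdot\mathbf p)^2 .
$$

To see this, lift $z$ to a complex coordinate $X_3$ as in Section IV B, with $\epsilon=1$. Then $\ddot X_3=-kX_3/r^3$ and $d(\mathbf r\cdot\mathbf p)/dt=2E+k/r$. So $X_3(2E+k/r)-(\mathbf r\cdot\mathbf p)\dot X_3$ is constant, and $I_4$ is its squared modulus.

With the normalization $J=(2\pi)^{-1}\oint p\,dq$, equation (6) and Lemma 3 give the actions

$$
J_\phi=\tfrac12(M-\ell_1-\ell_2),\qquad J_\theta=\tfrac12(\Lambda-M-\ell_3),\qquad J_r=\frac{k}{\sqrt{-2E}}-\Lambda .
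$$

Hence

$$
E=-\frac{k^2}{2\,(J_r+2J_\theta+2J_\phi+\ell_1+\ell_2+\ell_3)^2},
$$

whatever the shear. If $w_r,w_\theta,w_\phi$ are the conjugate angles, the three actions together with $\cos(w_\phi-w_\theta)$ and $\cos(w_\theta-2w_r)$ are five independent integrals. They are smooth on the dense open part of the bound region where all the actions are positive. We do not claim that the last two can be replaced by polynomials in the momenta.

The general case (3) is similar. Each pair has its own constant $M$ and action $\tfrac12(M-\ell_i-\ell_j)$, while a single coordinate is assigned the constant $\ell_l$. Join the blocks two at a time by polar angles. Joining blocks with constants $M'$ and $M''$ produces a Pöschl–Teller well with a new constant $M$ and action $\tfrac12(M-M'-M'')$. The final constant is $\Lambda$, so

$$
E=-\frac{k^2}{2}\Bigl(J_r+2\sum_{a=1}^{N-1}J_a+\sum_{i=1}^N\ell_i\Bigr)^{-2}.
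$$

As in [5], the $N$ actions and the $N-1$ functions $\cos(w_a-2w_r)$ form a set of $2N-1$ independent integrals.

## VI. Summary and Conclusions

We have found all barriers on the principal planes, with remainder $O(d^{-2})$, for which the bound Kepler orbits close. Up to shears in disjoint coordinate planes, the Hamiltonian of Verrier and Evans is the only one. Separability and maximal superintegrability come out as consequences of closure. For every finite reflection group, the Calogero–Coulomb barrier admits no closed deformation that is integrable over the sphere. This confirms the suggestion of [5] within that class, and the shears show that the integrability condition cannot be dropped. By Lemma 1, both theorems also hold with the Kepler term replaced by an isotropic oscillator, if closure is taken to mean a common period in $2\pi\mathbb Z$.

Three questions remain open. First, we have not classified remainders of order $d^{-2}$ on chambers other than the orthant. It is natural to expect that they can occur only in planar factors of the reflection group. Second, our arguments require a homogeneous barrier and a remainder smooth up to the walls, and it would be useful to weaken either assumption. Third, one may ask whether the quantum spectrum determines the barrier to the same extent as the closure of the classical orbits does.
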